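\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\gv}{\mathfrak v}
\newcommand{\gz}{\mathfrak z}
\newcommand{\gc}{\mathfrak c}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title{The harmonicity of Damek--Ricci spaces from a single gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25, 53C30; Secondary 22E25, 43A85}

\begin{abstract}
We deduce the harmonicity of Damek--Ricci spaces from one first-order
identity, which says that a certain quadratic vector field on the Siegel
domain is a gradient. Its length gives the distance, its divergence gives
the volume density, and its flow gives the geodesics.
\end{abstract}

\maketitle

Let $M$ be a Riemannian manifold and let $\Delta=\operatorname{div}\nabla$.
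A function is \emph{radial} about $x_0$ if it is constant on the geodesic
spheres centred at $x_0$. One calls $M$ \emph{harmonic} if, for each $x_0$,
the Laplacian of a smooth function radial about $x_0$ is again radial.
This amounts to asking that the volume density in normal coordinates be
radial \cite{Be,Sz}.

Flat spaces and rank-one symmetric spaces are harmonic, and Lichnerowicz
\cite{Li} asked whether there are locally any others. Szab\'o \cite{Sz}
showed that there are none with compact universal cover. Damek and Ricci
\cite{DR1,DR2} then proved that the solvable extensions $S$ \cite{Da} of
Kaplan's H-type groups \cite{Ka} are all harmonic, although infinitely many
of them are not symmetric.

Their proof finds the geodesics inside totally geodesic complex hyperbolic
planes, and then computes the Jacobian of a Cayley transform. Later
accounts \cite{BTV,Ro} also determine the geodesics first. Once the distance
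is known, one can instead substitute it into the second-order coordinate
expression for $\Delta$ in \cite[\S4.4]{BTV}. The work closest to ours is
that of Csik\'os and Horv\'ath \cite[Theorem 6.1]{CH}, who use this
expression to verify the isoparametric equations for a family of functions
containing $\cosh^2(\rho/2)$, where $\rho$ is the distance from a point.

In this note we take the known formula for $u=\cosh^2(\rho/2)$ as a
definition, assume nothing about $u$, and differentiate it once. The
gradient factors:
\[
 \nabla u=\tfrac14(1+\zeta)\,(X,\ \zeta-1).
\]
Both $|\nabla u|^2$ and $\Delta u$ can be read off from this, and harmonicity
follows. The argument, which ends with the Corollary in \S2, needs no
symmetric space, connection, geodesic equation, Cayley transform or
coordinate expression for $\Delta$. The results are known, and the
contribution is this way of deriving them. We go on to obtain the remaining
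assertions of \cite{DR1}: the geodesics and volume element of the ball
model, the radiality of the heat kernel, and the nonsymmetric examples.

\section{The group $S$ as a Siegel domain}

Let $\mathfrak n=\gv\oplus\gz$ be a two-step nilpotent Lie algebra with an
inner product, where $\gz$ is the centre and $\gv=\gz^\perp$. Define
skew-symmetric maps $J_Z$ on $\gv$ by $\lan J_ZX,Y\ran=\lan[X,Y],Z\ran$. We
assume that $\mathfrak n$ is of \emph{H-type}, that is, $J_Z^2=-|Z|^2I$ for
all $Z\in\gz$. Put $m=\dim\gv$, $k=\dim\gz$ and $Q=\frac m2+k$.

The \emph{Damek--Ricci space} $S$ is the group $\gv\times\gz\times\R^+$ with
product
\[
 (X,Z,a)(X',Z',a')=\bigl(X+a^{1/2}X',\ Z+aZ'+\tfrac12a^{1/2}[X,X'],\ aa'\bigr)
\]
and with the left-invariant metric $g$ that equals $|dX|^2+|dZ|^2+da^2$ at
the identity $e=(0,0,1)$. Being homogeneous, $S$ is complete. For
$p=(X,Z,a)$ and $p'=(X',Z',a')$ we have
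\begin{equation}\label{quot}
 p^{-1}p'=\bigl(a^{-1/2}(X'-X),\ a^{-1}(Z'-Z-\tfrac12[X,X']),\ a^{-1}a'\bigr).
\end{equation}
Differentiating in $p'$ at $p'=p$ gives
$g=a^{-1}|dX|^2+a^{-2}\bigl(|dZ-\frac12[X,dX]|^2+da^2\bigr)$.

We treat $\R$ and $\gz$ together, as in the $C$-modules of Kor\'anyi and
Ricci \cite{KR} (see also \cite{Po}). Let $\gc=\R\oplus\gz$, an orthogonal
sum. For $\zeta=t+Z\in\gc$ write
\[
 \operatorname{Re}\zeta=t,\qquad \bar\zeta=t-Z,\qquad \zeta X=tX+J_ZX .
\]
Each unit vector $Z_0\in\gz$ identifies the plane $\R+\R Z_0$ with
$\mathbb C$ and makes $\gv$ a complex vector space, with $i=J_{Z_0}$.
Rational expressions in $\zeta$ are evaluated in such a plane containing
$\zeta$. Thus $\zeta^2=t^2-|Z|^2+2tZ$ and $\zeta^{-1}=\bar\zeta/|\zeta|^2$.

For $X,Y\in\gv$ set $\{X,Y\}=\lan X,Y\ran+[X,Y]\in\gc$. Then, for all
$\eta\in\gc$,
\begin{equation}\label{pair}
 \lan\eta,\{X,Y\}\ran=\lan\eta X,Y\ran,\qquad \{X,\eta X\}=|X|^2\eta .
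\end{equation}
The first identity is the definition of $J$. The second follows from the
first and the polarization in $\eta$ of $|\eta X|^2=|\eta|^2|X|^2$, which is
the H-type condition.

From now on we use the coordinates $(X,\zeta)$, where $\zeta=t+Z$ and
$t=a+\frac14|X|^2$. They identify $S$ with the Siegel domain
\[
 D=\{(X,\zeta)\in\gv\oplus\gc:\ \operatorname{Re}\zeta>\tfrac14|X|^2\}
\]
of \cite{CDKR2,DR1}, and $e$ with $(0,1)$. The $\gc$-valued form
$\theta=d\zeta-\frac12\{X,dX\}$ has real part $da$ and $\gz$-part
$dZ-\frac12[X,dX]$. Hence
\begin{equation}\label{metric}
 g=\frac{|dX|^2}{a}+\frac{|\theta|^2}{a^2},\qquad
 d\mathrm{vol}=a^{-Q-1}\,dX\,d\zeta .
\end{equation}

\section{The distance and the volume element}

Consider the smooth function
\[
 u=\frac{|1+\zeta|^2}{4a}=1+\frac{|X|^2+|\zeta-1|^2}{4a}.
\]
It equals $1$ at $e$ and exceeds $1$ elsewhere. We write $\dot f$ for the
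derivative of a scalar or vector-valued function $f$ along $\nabla u$.

\begin{proposition}\label{grad}
The gradient of $u$ is given by
\begin{equation}\label{field}
 \dot X=\tfrac14(1+\zeta)X,\qquad \dot\zeta=\tfrac14(\zeta^2-1).
\end{equation}
Moreover $\dot a/a=\frac12(1+t)-u$.
\end{proposition}

\begin{proof}
Differentiate $4au=|1+\zeta|^2$ and substitute
$d\zeta=\theta+\frac12\{X,dX\}$ and $da=\lan1,\theta\ran$. By \eqref{pair},
\[
 4a\,du=\lan(1+\zeta)X,\,dX\ran+\lan2(1+\zeta)-4u,\,\theta\ran .
\]
In view of \eqref{metric}, this says that
\[
 \dot X=\tfrac14(1+\zeta)X,\qquad \theta(\nabla u)=\tfrac12a(1+\zeta)-au .
\]
The real part of the second equation is the formula for $\dot a$. Finally,
$\frac12\{X,\dot X\}=\frac18|X|^2(1+\zeta)$ by \eqref{pair}, so
\[
 \dot\zeta=\theta(\nabla u)+\tfrac12\{X,\dot X\}
 =\tfrac12t(1+\zeta)-\tfrac14(1+\zeta)(1+\bar\zeta)
 =\tfrac14(1+\zeta)(\zeta-1).\qedhere
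\]
\end{proof}

\begin{theorem}\label{main}
We have
\begin{equation}\label{iso}
 |\nabla u|^2=u(u-1),\qquad \Delta u=(Q+1)u-\tfrac12(k+1),
\end{equation}
and $u=\cosh^2(\rho/2)$, where $\rho$ is the distance from $e$.
\end{theorem}

\begin{proof}
Since $|\nabla u|^2=\dot u$, the first identity is the logarithmic derivative
\[
 \frac{\dot u}{u}=2\operatorname{Re}\frac{\dot\zeta}{1+\zeta}-\frac{\dot a}{a}
 =\frac{t-1}2-\frac{1+t}2+u=u-1 .
\]
In real terms \eqref{field} reads $\dot X=\frac14(1+t+J_Z)X$,
$\dot Z=\frac12tZ$, $\dot t=\frac14(t^2-|Z|^2-1)$. As $J_Z$ has trace zero,
the Euclidean divergence of this field is $\frac m4(1+t)+\frac{k+1}2t$.
Taking account of the density $a^{-Q-1}$, we get
\[
 \Delta u=\frac m4(1+t)+\frac{k+1}2\,t-(Q+1)\Bigl(\frac{1+t}2-u\Bigr)
 =(Q+1)u-\frac{k+1}2 .
\]

The last step is the usual one for transnormal functions (compare
\cite{Wa}). \emph{Define} $\rho\ge0$ by $u=\cosh^2(\rho/2)$. This function is
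continuous and vanishes only at $e$. Away from $e$ it is smooth, and
$|\nabla\rho|=1$ by \eqref{iso}. So every path from $e$ to $p$ has length at
least $\rho(p)$. Conversely, the maximal integral curve of $-\nabla\rho$
starting at $p\ne e$ has unit speed, and $\rho$ decreases along it at unit
rate. It therefore has finite length, and it converges because $S$ is
complete. The limit is $e$, since otherwise the curve could be prolonged.
Its length is thus $\rho(p)$, and $d(e,p)=\rho(p)$.
\end{proof}

\begin{corollary}
Every Damek--Ricci space is harmonic.
\end{corollary}

\begin{proof}
A smooth function radial about $e$ has the form $F(u)$, with $F$ smooth on
$(1,\infty)$. Away from $e$ its Laplacian is
$F''(u)|\nabla u|^2+F'(u)\Delta u$, which by \eqref{iso} is a function of $u$.
Left translations carry $e$ to any other point.
\end{proof}

The field \eqref{field} also accounts for the ball model. The Cayley
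transforms of \cite{CDKR2,DR1} are the mutually inverse maps
\[
 (Y,\beta)=\Bigl(\frac{X}{1+\zeta},\ \frac{\zeta-1}{1+\zeta}\Bigr),\qquad
 (X,\zeta)=\Bigl(\frac{2Y}{1-\beta},\ \frac{1+\beta}{1-\beta}\Bigr)
\]
between $\{\zeta\ne-1\}$ and $\{\beta\ne1\}$. If $r^2=|Y|^2+|\beta|^2$, then
\begin{equation}\label{radius}
 1-r^2=\frac{4t-|X|^2}{|1+\zeta|^2}=\frac{4a}{|1+\zeta|^2}.
\end{equation}
So they identify $D$ with the open unit ball $B$ of $\gv\oplus\gc$, and $e$
with the origin. We carry $g$ over to $B$, write $(Y,\beta)=r\omega$ with
$|\omega|=1$, and let $d\sigma$ be the surface measure on the unit sphere.

\begin{theorem}\label{ball}
{\rm(1)} The distance from the origin of $B$ is $\rho=\log\frac{1+r}{1-r}$,
and the geodesics through the origin are the diameters.

{\rm(2)} The pair $(\rho,\omega)$ is a system of normal polar coordinates,
and
\[
 d\mathrm{vol}
 =2^{m+k}\sinh^{m+k}\tfrac\rho2\,\cosh^k\tfrac\rho2\;d\rho\,d\sigma
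 =2^{m+k+1}(1-r^2)^{-Q-1}r^{m+k}\,dr\,d\sigma .
\]
\end{theorem}

\begin{proof}
By \eqref{radius} we have $1-r^2=1/u$, so $r=\tanh(\rho/2)$. The field
\eqref{field} is tangent to each complex space $\gv\oplus(\R+\R Z_0)$, and
there the ordinary quotient rule gives
\[
 \dot Y=\tfrac14(1+\zeta)Y-\tfrac14(\zeta-1)Y=\tfrac12Y,\qquad
 \dot\beta=\frac{2\dot\zeta}{(1+\zeta)^2}=\tfrac12\beta .
\]
Thus $\nabla u=\frac r2\,\partial_r$, and so $\nabla\rho=\partial_\rho$ in the
coordinates $(\rho,\omega)$. Each curve $s\mapsto\tanh(s/2)\,\omega$
therefore has unit speed and lies at distance $|s|$ from the origin. It is a
geodesic for $s\neq0$, and by smoothness also at $s=0$. The initial
velocities $\omega/2$ exhaust all directions. This proves (1) and the first
claim of (2).

Write $d\mathrm{vol}=A(\rho,\omega)\,d\rho\,d\sigma$, so that
$\partial_\rho\log A=\Delta\rho$ and $A/\rho^{m+k}\to1$ as $\rho\to0$. Since
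$2u-1=\cosh\rho$, the second identity in \eqref{iso} becomes
\[
 \cosh\rho+\sinh\rho\;\Delta\rho=(Q+1)\cosh\rho+\tfrac m2 ,
\]
that is, $\Delta\rho=\frac m2\coth\frac\rho2+k\coth\rho$. Integration gives
$A=(2\sinh\frac\rho2)^m\sinh^k\rho$, which is the first formula. Substituting
$r=\tanh(\rho/2)$ gives the second.
\end{proof}

We turn to the heat semigroup $T_s=e^{s\Delta}$. On a complete Riemannian
manifold, $\Delta$ is essentially selfadjoint on $C_c^\infty$ and $T_s$ has a
smooth kernel \cite{St}. By left invariance,
$T_sf(x)=\int_S f(y)\,p_s(y^{-1}x)\,d\mathrm{vol}(y)$ with $p_s$ smooth. The
standard averaging argument (see \cite{DR2,Sz}) now applies.

\begin{theorem}
For each $s>0$ the function $p_s$ is radial about $e$.
\end{theorem}

\begin{proof}
Let $Pf$ be the average of $f$ over the Euclidean orthogonal group of $B$.
The operator $P$ preserves $C^\infty$ and $C_c^\infty$. By
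Theorem~\ref{ball} it is the orthogonal projection of $L^2(S)$ onto the
radial functions. The Corollary gives $\Delta P=P\Delta P$ on $C_c^\infty$,
and taking formal adjoints gives $P\Delta=P\Delta P$. As $C_c^\infty$ is a
core for $\Delta$, it follows that $P$ commutes with $T_s$. Hence
\[
 T_sf(e)=PT_sf(e)=T_sPf(e)\qquad(f\in C_c^\infty).
\]
For $q(y)=p_s(y^{-1})$ this says that $\int fq=\int(Pf)\,q=\int f\,Pq$, so
$q$ is radial. Since $d(e,y^{-1})=d(y,e)$, so is $p_s$.
\end{proof}

\section{The nonsymmetric $S$ and their dimensions}

Cowling, Dooley, Kor\'anyi and Ricci \cite{CDKR1,CDKR2} characterized the
symmetric $S$ by their $J^2$-condition. We need only its necessity, which
follows quickly from Theorem~\ref{main}. Since $S$ is complete and simply
connected, it is locally symmetric only if it is symmetric.

\begin{proposition}\label{J2}
If $S$ is symmetric, then for every nonzero $Y\in\gv$ the
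$(k+1)$-dimensional space $\gc Y=\R Y+J_\gz Y$ is invariant under all $J_W$,
$W\in\gz$.
\end{proposition}

\begin{proof}
Theorem~\ref{main} and \eqref{quot} give, for $p=(X,\zeta)$ and
$p'=(X',\zeta')$,
\[
 \cosh^2\frac{d(p,p')}2=u(p^{-1}p')
 =\frac{|\bar\zeta+\zeta'-\frac12\{X,X'\}|^2}{4aa'} .
\]
By Theorem~\ref{ball} the geodesic symmetry at $e$ is $-I$ on $B$. On $D$ it
is therefore $(X,\zeta)\mapsto(-\zeta^{-1}X,\zeta^{-1})$, and it replaces $a$
by $a/|\zeta|^2$. Suppose that it is an isometry. Fix $\zeta=1+Z$ and apply
it to the points $(\zeta Y,\zeta)$ and $(X',1)$, with $Y$ and $X'$ small. We
obtain
\[
 \bigl|\bar\zeta+1-\tfrac12\{\zeta Y,X'\}\bigr|^2
 =|\zeta|^2\,\bigl|\bar\zeta^{-1}+1-\tfrac12\{Y,X'\}\bigr|^2 .
\]
Both sides are polynomials in $(Y,X')$. Their terms of degree four give
$|\{\zeta Y,X'\}|=|\zeta|\,|\{Y,X'\}|$ for all $Y$ and $X'$. By \eqref{pair},
$\{Y,X'\}=0$ exactly when $X'\perp\gc Y$. Hence $\gc(\zeta Y)=\gc Y$. In
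particular $J_W(Y+J_ZY)\in\gc Y$, and so $J_WJ_ZY\in\gc Y$ for all
$W,Z\in\gz$.
\end{proof}

For a unit vector $W$ the map $J_W$ is a complex structure, so its invariant
subspaces have even dimension. Thus \emph{$S$ is not symmetric when $k$ is
even}. For instance, let $\gz$ be spanned by two orthonormal imaginary
quaternions, acting on $\gv=\mathbb H^{n+1}$ by left multiplication. This
gives a nonsymmetric harmonic space of dimension $7+4n$ for every $n\ge0$.

For the other values of $k$, recall that every nonzero real module $\gv$ over
the Clifford algebra of $\gz$ defines an H-type algebra \cite{Ka}. The
irreducible modules have dimension $d_k=2,4,4,8,8,8,8,16$ for $k=1,\dots,8$,
and $d_{k+8}=16d_k$. Up to isomorphism there are two of them if
$k\equiv3\pmod4$, and one otherwise \cite[Ch.~I, \S5]{LM}.

If $k\ne1,3,7$, then $d_k>k+1$, and Proposition~\ref{J2} shows that $S$ is
not symmetric. If $k=3$ or $7$, let $\gv$ contain two nonisomorphic
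irreducible submodules. A sum of two nonzero vectors, one from each,
generates a module of dimension $2k+2$, so again $S$ is not symmetric. Since
$\dim S=m+k+1$, we recover the list of nonsymmetric harmonic spaces in
\cite{DR1}:
\[
\begin{array}{c|ccccccc}
 k&2&3&4&5&6&7&8\\ \hline
 \dim S&7+4n&12+4n&13+8n&14+8n&15+8n&24+8n&25+16n
\end{array}
\]
Here $n$ is any nonnegative integer.

\end{document}
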